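\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsthm, amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Area}{\operatorname{Area}}

\begin{document}

\title[The sharp genus threshold in Rado's Theorem]{The sharp genus threshold in Rado's Theorem for almost graphical boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dean and Tinaglia proved that an embedded minimal surface of genus $n$, whose boundary lies in $\partial B_R$ and is almost graphical at scale $h$, is graphical outside a collar of width $(64n+30)h$. We show that the collar does not depend on the genus until $n$ reaches a threshold, which is about $\pi R/2h$, and that beyond the threshold no collar suffices. We find the threshold exactly in the thin slab limit. Below it, the collar has the order of the height of the slab, which is optimal. The surface may be immersed, nonorientable, and of any codimension. We also prove a version without a slab, for boundaries near any smooth curve to which Rado's Theorem applies.
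\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Rado's Theorem \cite{Ra}, in its modern form, says that a curve in $\R^3$ which is a graph over the boundary of a convex planar domain spans only one compact minimal surface, and that this surface is a graph. The classical argument counts the arcs in which the surface meets a vertical plane; see \cite{HMW} for a general theory of such counts. It breaks down once the curve is allowed to double back, however slightly.

Dean and Tinaglia \cite{DT} studied curves which double back only at small scales. They call a simple closed curve $\sigma\subset\partial B_R$ \emph{$C,h$-almost graphical} if

1) $\sigma$ lies in the slab $\{|x_3|<Ch\}$, in suitably rotated coordinates;

2) $\sigma$ is \emph{$h$-almost monotone}: for each $z\in\sigma$, just one component of $\sigma\cap B_{4h}(z)$ meets $B_{2h}(z)$.

\noindent Using the catenoid foliations of Colding and Minicozzi \cite[Appendix A]{CM1}, they found a small $C>0$ such that $\Sigma\cap B_{R-(64n+30)h}$ is graphical for every embedded minimal surface $\Sigma$ of genus $n$ with such a boundary. We know of no later improvement of this estimate.

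The purpose of this paper is to determine how the genus really enters. It does not widen the collar. Its effect is that enough handles, spread along the whole boundary, can support extra sheets.

Throughout, a minimal surface is a compact surface $\Sigma$ with connected boundary, together with a continuous map to $\R^d$, $d\ge3$, which is a minimal immersion in the interior. We put
$$n=\tfrac12(1-\chi(\Sigma)),$$
which is the genus when $\Sigma$ is orientable. We write $x=(x',x'')\in\R^2\times\R^{d-2}$ and $\Pi(x)=x'$, and we read $|x''|$ for $|x_3|$ in 1). Balls $B_r\subset\R^d$ and disks $D_r\subset\R^2$ are open, and $T_r$ denotes a closed $r$-neighborhood in $\R^2$. For $U\subset\R^2$ and $S\subset\Sigma$, let $S(U)$ be the set of points of $S$ lying over $U$. We say that $\Sigma$ is a \emph{graph over $U$} if $\Pi:\Sigma(U)\to U$ is a diffeomorphism.

The distance by which an $h$-almost monotone curve near the equator of $\partial B_R$ can double back turns out to be
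$$b_*=2R\left(\arcsin\frac{2h}{R}-\arcsin\frac{h}{R}\right).$$
For $R\ge10h$ we have $2h\le b_*\le 2.05h$. Here is the main result.

\begin{theorem}\label{main}
There is a constant $K=K(d)\ge1$ with the following property. Let $0<C\le1$ and $R\ge10h$, and let $\Sigma$ be a minimal surface with $C,h$-almost graphical boundary in $\partial B_R$. If
$$(n+1)(b_*+KCh)<\pi R,$$
then $\Sigma\cap B_{R-KCh}$ is graphical. More precisely, $\Sigma$ is either empty or a graph over $D_{R-KCh}$.
\end{theorem}

The theorem of \cite{DT} has content only when $R>(64n+30)h$. In that range Theorem~\ref{main} applies with $C=1/K$, and it replaces the width $(64n+30)h$ by $h$. Both the threshold and the order of the collar are optimal.

\begin{theorem}\label{sharp}
Let $d=3$, $0<C\le1$, $R\ge10h$ and $r>0$. In each of the following cases there is an embedded minimal surface $\Sigma$ of genus $n$, with $C,h$-almost graphical boundary in $\partial B_R$, which has the stated property.

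{\rm 1)} If $(n+1)b_*>\pi R$: over $D_{R/2}$, the surface consists of three disjoint graphs, each meeting $B_r$.

{\rm 2)} If $nb_*>\pi R$: the surface has a vertical tangent plane in $B_r$.

{\rm 3)} If $n=0$ and $R\ge R_0Ch$: some vertical line meets $\Sigma\cap B_{R-\kappa Ch}$ at least three times. Here $R_0$ and $\kappa$ are positive absolute constants.
\end{theorem}

Thus the threshold for $n+1$ tends to $\pi R/b_*$ as $C\to0$. We do not compute $K$, and for fixed $C$ a window of relative width $O(C)$ remains between the two theorems.

Theorem~\ref{main} comes from a statement in which neither the sphere nor the slab appears. Let $\Omega\subset\R^2$ be a smooth bounded simply connected domain, and let $\Gamma$ be a curve of one of two kinds:

(a) $\Gamma=\partial\Omega\times\{0\}\subset\R^d$, where $\Omega$ need not be convex;

(b) $\Gamma\subset\R^3$ is the graph of any smooth function on $\partial\Omega$, and $\Omega$ is convex.

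\noindent Let $L$ be the length of $\Gamma$, and let $\gamma:\R/L\Z\to\Gamma$ be a parametrization by arclength. We say that $\sigma:\R/\Z\to\R^d$ is \emph{$(\eps,b)$-close} to $\Gamma$ if there is a continuous $s:\R\to\R$ with $s(\theta+1)=s(\theta)+L$ such that
$$|\sigma(\theta)-\gamma(s(\theta))|\le\eps,\qquad s(\theta')\ge s(\theta)-b\quad\text{for all }\theta'\ge\theta.$$
In words, $\sigma$ follows $\Gamma$ once around, within distance $\eps$, and never backs up by more than $b$. We allow all $\eps>0$ and $b\ge0$.

\begin{theorem}\label{general}
There is a constant $K$, depending only on $d$ and on $\Gamma$ up to scaling, with the following property. If the boundary of a minimal surface $\Sigma$ is $(\eps,b)$-close to $\Gamma$ and
$$(2n+2)(b+K\eps)<L,$$
then $\Sigma$ is a graph over $\Omega\setminus T_{K\eps}(\partial\Omega)$, and the rest of $\Sigma$ lies over $T_{K\eps}(\partial\Omega)$.
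\end{theorem}

For $b=0$ and $\eps\to0$, case (b) becomes Rado's Theorem for smooth data. Above the threshold we can still bound the number of sheets. Let $N(p)$ be the number of points of $\Sigma$ over $p$. Fix a disk $D$ such that the concentric closed disk of ten times the radius lies in $\Omega$.

\begin{theorem}\label{sheets}
There is a constant $K=K(d,\Gamma,D)$ with the following property. If the boundary of a minimal surface $\Sigma$ is $(\eps,b)$-close to $\Gamma$ and $\eps\le L/K$, then there is an odd integer $m\ge1$ such that
\begin{equation}\label{almostconstant}
\frac1{|D|}\int_D|N-m|\le\frac{K\eps}{L}(m+2n)
\end{equation}
and
\begin{equation}\label{sheetbound}
(m-1)L\le2(b+K\eps)(m-1+2n).
\end{equation}
\end{theorem}

When $\Gamma$ is a circle, equality in \eqref{sheetbound} is approached as $\eps\to0$ by embedded examples, for every odd $m\ge3$.

Section~\ref{area} contains the area estimates which take the place of the catenoid foliation. Section~\ref{one} treats surfaces with essentially one sheet over $D$. In Section~\ref{many} we slice $\Sigma$ along the rays from a point of $D$ and group the resulting arcs into parallel bands. The topology bounds the number of bands, and the boundary condition bounds their total width. This proves Theorems~\ref{general} and~\ref{sheets}. We deduce Theorem~\ref{main} in Section~\ref{sphere} and give the examples in Section~\ref{examples}.

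\section{Area estimates}\label{area}

After a translation and a dilation, $D=D_1$ and $\overline D_{10}\subset\Omega$. The letters $c,K_1,K_2,\dots$ denote constants which are at least $1$ and depend only on $d$, $\Gamma$ and $D$; the value of $c$ may change from line to line. Since $\eps\le L/K$ in Theorems~\ref{general} and~\ref{sheets}, we may assume that $\eps$ is small in terms of the same data. We may also assume that $\Sigma$ is smoothly immersed up to its boundary $\sigma$, by removing a thin collar and doubling $\eps$. Note that $\Sigma$ is connected, since it has no closed components.

The curve $\Gamma$ bounds the minimal graph of a function $u$ which is smooth on $\overline\Omega$. In case (a), $u=0$. In case (b), this is the solvability of the Dirichlet problem with smooth data on a smooth convex domain \cite[Chapter 16]{GT}. Extend $u$ to a smooth compactly supported function on $\R^2$, and set
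$$y=x''-u(x'),\qquad \tau=|\nabla y|.$$
Here $\nabla$ and $\Delta$ are the operators of $\Sigma$, and $A$ will be its second fundamental form. A unit tangent vector $e$ satisfies $1\le(1+|Du|)|\Pi e|+\tau$. Hence
\begin{equation}\label{nondeg}
|\Pi e|\ge1/c\quad\text{for all unit tangent vectors $e$ at points where }\tau\le1/2.
\end{equation}

By minimality, $-\Delta y$ is the trace of $D^2u$ on the tangent plane of $\Sigma$. This plane is within $c\tau$ of the tangent plane to the graph of $u$ over the same point. The trace of $D^2u$ on the latter plane vanishes over $\overline\Omega$. Therefore
\begin{equation}\label{lapy}
|\Delta y|\le c\ \text{ everywhere},\qquad |\Delta y|\le c(\tau+\eps)\ \text{ over }T_\eps(\Omega).
\end{equation}

\begin{lemma}\label{trap}
We have $|y|\le c\eps$ on $\Sigma$.
\end{lemma}

\begin{proof}
The bound holds on $\partial\Sigma$. In case (a), $|y|^2$ is subharmonic and we are done. In case (b), $\Sigma$ lies over $T_\eps(\Omega)$ by the convex hull property. Let $\xi=x_1-\min_\Sigma x_1$ and $f=\pm y+\eps e^{\lambda\xi}$. At an interior maximum of $f$ we have $\tau\le\eps\lambda e^{\lambda\xi}$, which is at most $1/2$ when $\eps$ is small in terms of $\lambda$. By \eqref{nondeg} and \eqref{lapy}, at this point
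$$\Delta f\ge\eps e^{\lambda\xi}(\lambda^2/c-c\lambda-c).$$
This is positive for a large fixed $\lambda$. So $f$ is largest on $\partial\Sigma$.
\end{proof}

Replacing $\eps$ by a fixed multiple, we assume from now on that $|y|\le\eps$. Then \eqref{lapy} gives
\begin{equation}\label{lapy2}
\Delta|y|^2\ge2\tau^2-c\eps\ \text{ everywhere},\qquad
\Delta|y|^2\ge\tau^2-c\eps^2\ \text{ over }\Omega.
\end{equation}

We say that a compact set $S\subset\Sigma$ has \emph{no boundary over} an open set $U$ if $S(U)$ is an open subset of $\Sigma\setminus\partial\Sigma$. When $u=0$, the next lemma is a form of the volume doubling theorem of Colding and Minicozzi \cite[Theorem 0.5]{CM2}. We include a proof of the version we need. It uses the bound $|y|\le\eps$ but nothing else about $\sigma$.

\begin{lemma}\label{doubling}
There is a $K_1$ such that, if $r\ge K_1\eps$ and $S$ has no boundary over $D_{4r}(a)$, then
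$$\Area S(D_{3r}(a))\le c\Area S(D_r(a)).$$
\end{lemma}

\begin{proof}
Let $v=r^{-2}(|x'-a|^2-12|y|^2)$ and $\psi=(15-v)_+^k$, with $k\ge3$ to be chosen. If $K_1\ge5$, then $15-v\le16$ and $\psi$ has compact support in $S(D_{4r}(a))$. Where $v<15$,
$$r^2\Delta\psi=k(15-v)^{k-2}\left[(k-1)r^2|\nabla v|^2-(15-v)r^2\Delta v\right].$$
By \eqref{lapy2}, $r^2\Delta v\le5-24\tau^2$. So the bracket is always at least $-80$, and it is at least $15-v$ where $\tau\ge1/2$. Where $\tau\le1/2$ and $|x'-a|\ge r$, \eqref{nondeg} gives
$$r|\nabla v|\ge2/c-12\eps/r\ge1/c$$
if $K_1$ is large. Fix $k$ so that the bracket is at least $1$ at these points.

Now $r^2\Delta\psi$ is at least $-c$ over $D_r(a)$, at least $1$ over $D_{3r}(a)\setminus D_r(a)$, and nonnegative elsewhere. Its integral over $S(D_{4r}(a))$ is zero, and the lemma follows.
\end{proof}

\begin{corollary}\label{drag}
Let $r\ge K_1\eps$, let $E\subset\R^2$ be connected, and suppose that $S$ has no boundary over $D_{4r}(a)$ for each $a\in E$. If $S(D_r(a))$ is empty for one $a\in E$, then no point of $S$ lies over $E$. This applies in particular when $E$ is unbounded.
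\end{corollary}

\begin{proof}
If $S(D_r(a))$ is empty, then the open set $S(D_{3r}(a))$ has zero area, so it is empty too. Hence the set of such $a$ is open and closed in $E$.
\end{proof}

\begin{corollary}\label{tilt}
There is a $K_2$ such that, if $r\ge K_2\eps$ and $D_{4r}(a)\subset\Omega\setminus T_\eps(\partial\Omega)$, then
$$\Area\Sigma(D_{3r}(a))\le c\int_{D_r(a)}N,\qquad
\int_{\Sigma(D_{2r}(a))}\tau^2\le c\frac{\eps^2}{r^2}\int_{D_r(a)}N.$$
\end{corollary}

\begin{proof}
Let $V=\Area\Sigma(D_{3r}(a))$. Take a cutoff function $\phi(x')$ which equals $1$ on $D_{2r}(a)$, is supported in $D_{3r}(a)$, and has $|D^2\phi|\le c/r^2$. By \eqref{lapy2}, and since $r\le c$,
$$\int\phi\tau^2\le\int|y|^2\Delta\phi+c\eps^2V\le c\eps^2r^{-2}V.$$
By \eqref{nondeg} and the area formula, the part of $\Sigma(D_r(a))$ where $\tau\le1/2$ has area at most $c\int_{D_r(a)}N$. The rest has area at most $4\int\phi\tau^2$. So Lemma~\ref{doubling} gives $V\le c\int_{D_r(a)}N+c\eps^2r^{-2}V$. For large $K_2$ the last term can be absorbed, and both claims follow.
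\end{proof}

Let $\bar N$ be the average of $N$ over $D_1$. Using Corollary~\ref{tilt} with $r=1$ and then with $r=2$, we get
\begin{equation}\label{central}
\Area\Sigma(D_4)\le c\bar N,\qquad\int_{\Sigma(D_4)}\tau^2\le c\eps^2\bar N.
\end{equation}
The last estimate of this section is a version of Ilmanen's local Gauss--Bonnet inequality \cite{Il}.

\begin{lemma}\label{curvature}
We have $\int_{\Sigma(D_3)}|A|^2\le c(\bar N+2n)$.
\end{lemma}

\begin{proof}
Let $f=|x'|^2$, let $t<16$ be a regular value, and let $\Sigma_t=\{f\le t\}$. Since $f$ is subharmonic, every component of $\{f\ge t\}$ meets $\partial\Sigma$. Thus $H_2(\Sigma,\Sigma_t;\Z_2)=0$, and $H_1(\Sigma_t;\Z_2)$ injects into $H_1(\Sigma;\Z_2)$, which has dimension $2n$. It follows that $\chi(\Sigma_t)\ge-2n$. The geodesic curvature of $\partial\Sigma_t$ is at most $|\nabla^2f|/|\nabla f|$, and $|\nabla^2f|\le c(1+|A|)$. By the Gauss--Bonnet theorem,
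$$\frac12\int_{\Sigma_t}|A|^2\le4\pi n+c\int_{\partial\Sigma_t}\frac{1+|A|}{|\nabla f|}.$$
Multiply by $16-t$ and integrate over $0<t<16$. The coarea formula gives
$$\int(16-f)_+^2|A|^2\le cn+c\int(16-f)_+(1+|A|).$$
Now absorb the term containing $|A|$ on the right and use \eqref{central}.
\end{proof}

\section{The one-sheeted case}\label{one}

Inside $T_\eps(\partial\Omega)$, the curve $\Pi\circ\sigma$ is homotopic to $\partial\Omega$. By the mod $2$ degree, $N$ is therefore odd at every regular value of $\Pi|_\Sigma$ in $\Omega\setminus T_\eps(\partial\Omega)$. In particular, $N\ge1$ almost everywhere on this set. In this section we prove the following.

\begin{proposition}\label{onesheet}
If $\bar N\le9/8$, then $\Sigma$ is a graph over $\Omega\setminus T_{c\eps}(\partial\Omega)$, and the rest of $\Sigma$ lies over $T_{c\eps}(\partial\Omega)$.
\end{proposition}

We use a standard consequence of the constancy theorem and of Allard's compactness and regularity theorems \cite{Al,Si}. Suppose that properly immersed minimal surfaces without boundary in a convex open set have bounded area and lie in shrinking neighborhoods of a plane $P$. Then a subsequence converges, as varifolds, to $kP$ for some integer $k\ge0$. If $k=1$, the convergence is smooth and one-sheeted on compact subsets.

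\begin{lemma}\label{continue}
There is a $K_3\ge\max(K_1,K_2)$ with the following property. Let $K_3\eps\le r\le1/K_3$ and $a\in\Omega\setminus T_{5r}(\partial\Omega)$. If the average of $N$ over $D_r(a)$ is at most $3/2$, then $\Sigma$ is a graph over $D_{2r}(a)$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $\Sigma_i,a_i,r_i,\eps_i$ with $r_i\to0$ and $\eps_i/r_i\to0$. Move $(a_i,u(a_i))$ to the origin and dilate by $1/r_i$. Along a subsequence, the rescaled graphs of $u$ converge to the graph $P$ of a linear map. Over $D_3$, the rescaled surfaces lie in shrinking neighborhoods of $P$, and they have bounded area by Corollary~\ref{tilt}. So we may assume that they converge there to $kP$.

The integral of $N$ over a disk equals the integral of the Jacobian of $\Pi$ over the part of the surface above it. Hence the averages of $N$ in the statement converge to $k$. They lie in $[1,3/2]$, so $k=1$. Then the rescaled surfaces are graphs over $D_2$ for large $i$, a contradiction.
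\end{proof}

\begin{proof}[Proof of Proposition~\ref{onesheet}]
Let $r=K_3\eps$. As $\eps$ is small, the complement of $T_{5r}(\partial\Omega)$ has just two components, $E\subset\Omega$ and an unbounded one $E'$. By Corollary~\ref{drag}, no point of $\Sigma$ lies over $E'$.

Call $a\in E$ good if the average of $N$ over $D_r(a)$ is at most $3/2$. Since $N\ge1$, Fubini's theorem gives
$$\int_{D_{1/2}}\left(\frac1{\pi r^2}\int_{D_r(a)}(N-1)\right)da\le\int_{D_1}(N-1)\le\frac\pi8.$$
So some $a\in D_{1/2}$ is good. By Lemma~\ref{continue}, every point of $E$ within distance $r$ of a good point is good. Hence all points of $E$ are good, and the same lemma shows that $\Sigma$ is a graph over $E$.
\end{proof}

\section{The general case}\label{many}

In this section we prove Theorems~\ref{general} and~\ref{sheets}. The first step is to show that most segments starting in $D_1$ can be lifted to most sheets of $\Sigma$.

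\begin{lemma}\label{lift}
There is a measurable function $w:D_1\times S^1\to[0,\infty]$ such that
\begin{equation}\label{wbound}
\int_{D_1}w(p,e)\,dp\le c\eps(\bar N+2n)\quad\text{for every }e\in S^1,
\end{equation}
and such that all but at most $w(p,e)$ of the points over $p$ are the initial points of pairwise disjoint lifts to $\Sigma$ of the segment $[p,p+2e]$.
\end{lemma}

\begin{proof}
We have $|\nabla\tau^2|\le c\tau(1+|A|)$. By \eqref{central}, Lemma~\ref{curvature} and the Cauchy--Schwarz inequality,
$$\int_{\Sigma(D_3)}|\nabla\tau^2|\le c\eps(\bar N+2n).$$
So $\tau^2$ has a regular value $\lambda\in(1/16,1/4)$ for which $Z=\{\tau^2=\lambda\}\cap\Sigma(D_3)$ has length at most $c\eps(\bar N+2n)$.

Let $w_1(p)$ be the number of points over $p$ with $\tau^2\ge\lambda$. Let $w_2(p,e)$ be the number of points of $Z$ over $[p,p+2e]$, and put $w=w_1+w_2$. By \eqref{central}, $\int_{D_1}w_1\le c\eps^2\bar N$. The map $(x,t)\mapsto\Pi(x)-te$ on $Z\times[0,2]$ has Jacobian at most $1$, so $\int_{D_1} w_2(p,e)\,dp$ is at most twice the length of $Z$. This proves \eqref{wbound}.

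By \eqref{nondeg}, $\Pi$ is a local diffeomorphism wherever $\tau^2\le\lambda$. A lift which starts at a point with $\tau^2<\lambda$ therefore continues, uniquely, until it is complete or first reaches $Z$. Such lifts with different initial points are disjoint, so at most $w_2(p,e)$ of them reach $Z$.
\end{proof}

\begin{corollary}\label{integer}
There is an odd $m\ge1$ such that $\int_{D_1}|N-m|\le c\eps(m+2n)$ and $\bar N+2n\le2(m+2n)$.
\end{corollary}

\begin{proof}
For distinct regular values $p,p'\in D_1$, Lemma~\ref{lift} gives $N(p)-N(p')\le w(p,e)$, where $e$ is the direction of $p'-p$. Integrating in $p'$ in polar coordinates about $p$, and using symmetry, we get
$$\int_{D_1}\int_{D_1}|N(p)-N(p')|\,dp\,dp'\le c\eps(\bar N+2n).$$
So there is a regular value $p'$ such that $m=N(p')$ satisfies $\int_{D_1}|N-m|\le c\eps(\bar N+2n)$. For small $\eps$ this implies the second claim, and then the first.
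\end{proof}

We now slice $\Sigma$. Fix a diffeomorphism $\Phi$ of $\R^2$ which takes $\partial\Omega$ to $\partial D_{10}$ and is the identity on $D_9$ and outside a compact set. For $p\in D_1$ and $e\in S^1$, the \emph{ray} from $p$ in the direction $e$ is the curve $\Phi^{-1}(p+\R_+e)$. It begins with the segment from $p$ to $p+2e$, never returns to $D_2(p)$, and crosses $\partial\Omega$ once. Define
$$t_p:\R^2\setminus\{p\}\to\R/L\Z$$
to be equal to $t$ on the ray through $\Pi(\gamma(t))$. The correspondence $e\mapsto t$ is a diffeomorphism whose derivative is bounded uniformly in $p$. Hence $|Dt_p|\le c_1$ outside $D_1(p)$, for a constant $c_1$ independent of $p$.

Fix a regular value $p\in D_1$ with $N(p)\ge3$. Choose $0<\eta<1$ so small that $\Sigma(\overline D_\eta(p))$ consists of $N(p)$ disjoint graphical disks, and let $\Sigma'=\Sigma\setminus\Sigma(D_\eta(p))$. This is a connected surface, bounded by $\partial\Sigma$ and by $N(p)$ \emph{inner circles}. Its Euler characteristic is $-q$, where
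$$q=N(p)-1+2n>0.$$

The map $F=t_p\circ\Pi:\Sigma'\to\R/L\Z$ restricts to a diffeomorphism on each inner circle. Almost every $t$ is a regular value of both $F$ and $F|_{\partial\Sigma'}$, and we consider only such levels. Then exactly one arc of $F^{-1}(t)$ starts on each inner circle. We call this arc \emph{escaping} if it ends on $\partial\Sigma$. Otherwise it ends on a different inner circle, and we call it \emph{returning}. A returning arc is \emph{long} if it has a point which does not lie over $D_2(p)$.

Let $\mathcal A$ be a nonempty finite set of arcs, taken from any regular levels, which are all escaping or all returning. They are pairwise disjoint. Cut $\Sigma'$ along them. For each resulting piece $P$, let $k(P)\ge1$ be the number of copies of arcs in $\partial P$. We call $P$ a \emph{rectangle} if it is a disk and $k(P)=2$.

Form a graph with vertex set $\mathcal A$, in which each rectangle is an edge joining the arcs that it borders. Every vertex has degree at most two. There are no cycles, since the rectangles of a cycle would make up all of $\Sigma'$ and give $\chi(\Sigma')=0$. So the components of the graph are paths, possibly with a single vertex. We call them \emph{bands}. The next lemma is the usual Euler characteristic bound for non-parallel arcs; the exact constant in its first part is what gives the sharp threshold.

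\begin{lemma}\label{bands}
There are at most $2q$ bands if the arcs are escaping, and at most $3q$ if they are returning.
\end{lemma}

\begin{proof}
Each cut raises the Euler characteristic by one, so
$$\sum_P\left(\tfrac12k(P)-\chi(P)\right)=q.$$
Rectangles contribute zero. Each band has two free sides, so the sum of $k(P)$ over the other pieces is twice the number of bands.

A piece which is not a disk contributes at least $k(P)/2$. No disk has $k(P)=1$, because the ends of each arc lie on different components of $\partial\Sigma'$. A disk with $k(P)\ge3$ contributes at least $k(P)/6$. This gives the bound $3q$.

If the arcs are escaping, the segments of $\partial P$ between consecutive arcs lie alternately on $\partial\Sigma$ and on inner circles. So $k(P)$ is even. A disk with $k(P)\ge4$ contributes at least $k(P)/4$, which gives the bound $2q$.
\end{proof}

Let $\mathcal E(t)$ be the number of escaping arcs in $F^{-1}(t)$, and let $\mathcal R(t)$ be the number of long returning arcs.

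\begin{proposition}\label{count}
We have
$$\int_0^L\mathcal E(t)\,dt\le L+2q(b+c\eps),\qquad\int_0^L\mathcal R(t)\,dt\le c\eps q.$$
\end{proposition}

\begin{proof}
Let $\delta>0$ be such that $L/\delta$ is an integer. For almost every $t_0$, all the levels $t_0+i\delta$ are regular. We take $\mathcal A$ to be the set of all escaping arcs in these levels, or the set of all long returning arcs in them. We will bound $\delta\,\#\mathcal A$, and may assume that $\mathcal A$ is nonempty.

The arcs and rectangles of a band with $j\ge2$ arcs form an embedded closed disk $Q\subset\Sigma'$. Its boundary consists of the first arc, the last arc, and two segments of $\partial\Sigma'$. On $Q$, the map $F$ lifts to a real function $\tilde F$, which is constant on each arc. At least one of the two segments lies in an inner circle, and $\tilde F$ is strictly monotone along it. Hence the values of $\tilde F$ on the successive arcs of the band are monotone, with steps of size at least $\delta$.

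\smallskip
\noindent\textit{Escaping arcs.} The second segment of $\partial Q$ lies in $\partial\Sigma$, and $\tilde F$ changes by at least $(j-1)\delta$ between its endpoints. Different bands give disjoint segments.

Let $s$ be as in the definition of closeness, and put $s^*(\theta)=\sup_{\theta'\le\theta}s(\theta')$. Then $s^*$ is nondecreasing, $s^*(\theta+1)=s^*(\theta)+L$, and $0\le s^*-s\le b$. The restriction of $F$ to $\partial\Sigma$ has a lift which is within $c_1\eps$ of $s$. So between the endpoints of a segment $[\theta_1,\theta_2]$ of $\partial\Sigma$, this lift changes in absolute value by at most
$$s^*(\theta_2)-s^*(\theta_1)+b+2c_1\eps.$$
The increments of $s^*$ over disjoint segments add up to at most $L$. Summing over the bands and using Lemma~\ref{bands}, we obtain
\begin{equation}\label{esc}
\delta\,\#\mathcal A\le L+2q(b+2c_1\eps+\delta).
\end{equation}

\smallskip
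\noindent\textit{Long returning arcs.} Now both segments lie in inner circles, and $Q$ misses $\partial\Sigma$. Let $r=K_1\eps$ and $\mu=5c_1r$. As $\eps$ is small, $4r<1$ and $\mu<L/2$. We claim that the value of $\tilde F$ on each arc of the band is within $\mu$ of its value on the first or the last arc.

Suppose that some arc has a value $t_*$ for which this fails. Let $x$ be a point of this arc which does not lie over $D_2(p)$. Let $E$ be the part of the ray $\{t_p=t_*\}$ from $\Pi(x)$ to infinity, and let
$$S=\{z\in Q:|\tilde F(z)-t_*|\le\mu\}.$$
For $a\in E$, the disk $D_{4r}(a)$ misses $D_1(p)$, so on this disk $t_p$ is within $4c_1r$ of $t_*$ modulo $L$. A point of $S$ over this disk therefore satisfies $|\tilde F-t_*|<\mu$. It does not lie on an inner circle, nor on the first or last arc, so it is an interior point of $Q$. Thus $S$ has no boundary over $D_{4r}(a)$. Since $E$ is unbounded and $x\in S$ lies over $E$, this contradicts Corollary~\ref{drag}.

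By the claim, each band has at most $2(\mu/\delta+1)$ arcs. So Lemma~\ref{bands} gives
\begin{equation}\label{ret}
\delta\,\#\mathcal A\le6q(\mu+\delta).
\end{equation}

The averages over $t_0\in(0,\delta)$ of the left sides of \eqref{esc} and \eqref{ret} are the two integrals in the statement. Letting $\delta\to0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sheets}]
Take $m$ from Corollary~\ref{integer}, so that \eqref{almostconstant} holds. Inequality \eqref{sheetbound} is trivial if $m=1$ or $2b\ge L$, so assume that $m\ge3$ and $2b<L$.

Let $p$ be as above, and let the direction $e$ correspond to the regular level $t$. A lift of $[p,p+2e]$ enters $\Sigma'$ along an arc which is either escaping or long and returning. By Lemma~\ref{lift},
$$N(p)\le\mathcal E(t)+2\mathcal R(t)+w(p,e).$$
Integrating in $t$ and using Proposition~\ref{count}, we find
$$(N(p)-1)L\le(2b+c\eps)(N(p)-1+2n)+c\int_{S^1}w(p,e)\,de.$$
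This also holds when $N(p)=1$, and hence for almost every $p\in D_1$. Average in $p$ and apply \eqref{wbound} to get
$$(\bar N-1)L\le2b(\bar N-1+2n)+c\eps(\bar N+2n).$$
By Corollary~\ref{integer}, we may replace $\bar N$ by $m$ at the cost of increasing $c$. Since $m+2n\le2(m-1+2n)$, this gives \eqref{sheetbound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Fix $D$, let $K'$ be the constant of Theorem~\ref{sheets}, and take $K\ge8K'$ large. If $m\ge3$, then \eqref{sheetbound} gives
$$L\le2(b+K'\eps)\left(1+\frac{2n}{m-1}\right)\le(2n+2)(b+K'\eps),$$
contrary to the hypothesis. So $m=1$. The hypothesis also gives $(1+2n)\eps<L/K$, so $\bar N\le9/8$ by \eqref{almostconstant}. Now Proposition~\ref{onesheet} applies. Finally, the statement is invariant under dilations, so the same $K$ serves for all rescalings of $\Gamma$.
\end{proof}

\section{The spherical case}\label{sphere}

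From now on $\Gamma=\partial D_R\times\{0\}$ and $R\ge10h$. Let $\alpha(r)=2R\arcsin(r/2R)$ be the length of the shorter arc of $\Gamma$ over a chord of length $r$. Then $1\le\alpha'\le2$ on $[0,R]$, and $b_*=\alpha(4h)-\alpha(2h)$. We compare the two conditions on the boundary.

\begin{lemma}\label{compare}
{\rm 1)} Let $\sigma\subset\partial B_R$ be $C,h$-almost graphical, with $\eps=Ch\le h$. Then either $\sigma$, suitably oriented, is $(2\eps,b_*+18\eps)$-close to $\Gamma$, or $\Pi(\sigma)$ lies in a half-plane which misses $D_{R/3}$.

{\rm 2)} A simple closed curve which is $(\eps,b)$-close to $\Gamma$, with $b+8\eps\le b_*$, is $h$-almost monotone.
\end{lemma}

\begin{proof}
1) Let $s(\theta)/R$ be a continuous polar angle of $\Pi(\sigma(\theta))$. Then $|\sigma-\gamma(s)|\le2\eps$, and $s(\theta+1)=s(\theta)+2\pi Rj$ for an integer $j$. Orient $\sigma$ so that $j\ge0$. Put
$$\ell_1=\alpha(\max(2h-5\eps,0)),\qquad\ell_2=\alpha(4h+4\eps)<\pi R/3.$$

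Suppose that $s(\theta_1)-s(\theta_0)$ is within $\ell_1$ of $2\pi R\Z$. Then $|\sigma(\theta_1)-\sigma(\theta_0)|<2h$. If $\ell_1>0$, this is the triangle inequality. If $\ell_1=0$, it holds because two points of $\partial B_R\cap\{|x''|<\eps\}$ with the same polar angle are less than $2\eps$ apart. So the two points are joined by an arc of $\sigma$ in $B_{4h}(\sigma(\theta_0))$. Hence there is a $\theta_1'\in\theta_1+\Z$ such that
\begin{equation}\label{stay}
|s(\theta)-s(\theta_0)|\le\ell_2\quad\text{for all $\theta$ between $\theta_0$ and $\theta_1'$}.
\end{equation}

If $j\ge2$, choose $\theta_1$ with $s(\theta_1)=s(\theta_0)+2\pi R$. Then $s(\theta_1')-s(\theta_0)$ is a nonzero multiple of $2\pi R$, which contradicts \eqref{stay}.

If $j=0$ and $s$ is not constant, let $s_0$ be the mean of $\max s$ and $\min s$. Choose $\theta_0,\theta_1$ with $s(\theta_0)=s(\theta_1)=s_0$ which separate a maximum point from a minimum point in $\R/\Z$. The interval in \eqref{stay} contains one of these two points, so $|s-s_0|\le\ell_2$ everywhere. Thus the polar angle stays within $\pi/3$ of a fixed value, as it also does when $s$ is constant. This gives the second alternative.

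If $j=1$, suppose that $\theta<\theta_1$ and $s(\theta)>s(\theta_1)$. Choose $\theta_0<\theta$ with $s(\theta_0)=s(\theta_1)-\ell_1$. Then \eqref{stay} forces $\theta_1'=\theta_1$, and so
$$s(\theta)-s(\theta_1)\le\ell_2-\ell_1\le b_*+18\eps.$$

2) Suppose that $|\sigma(\theta_1)-\sigma(\theta_0)|<2h$. After changing $\theta_1$ by an integer, $|s(\theta_1)-s(\theta_0)|<\alpha(2h)+4\eps$. For $\theta$ between $\theta_0$ and $\theta_1$, it follows that
$$|s(\theta)-s(\theta_0)|<\alpha(2h)+4\eps+b\le\alpha(4h)-4\eps\le\alpha(4h-2\eps).$$
So this arc of $\sigma$ lies in $B_{4h}(\sigma(\theta_0))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\eps=Ch$, and let $K'$ be the constant of Theorem~\ref{general} for a round circle in $\R^d$. In the first alternative of Lemma~\ref{compare}, that theorem gives the result for any $K\ge2K'+18$.

In the second alternative, the convex hull property shows that $|x''|\le\eps$ on $\Sigma$ and that $\Sigma(D_{R/3})$ is empty. Let $r=K_1\eps$. Since $\eps<\pi R/K$, we have $r<R/6$ when $K$ is large. Corollary~\ref{drag}, with $S=\Sigma$ and $E=D_{R-5r}$, shows that $\Sigma$ is empty over $D_{R-5r}$.
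\end{proof}

\section{Examples}\label{examples}

We build the examples with several sheets by stacking disks and joining them by alternating bridges. The pattern is that of the free boundary minimal surfaces of Kapouleas and Wiygul \cite{KW} and of Carlotto, Schulz and Wiygul \cite{CSW}. We need the stack to be arbitrarily thin for a fixed number of bridges, so we use the bridge principle instead of their constructions. Bridges on the sphere were used to build other counterexamples by Hall \cite{Ha}.

A compact minimal surface is \emph{nondegenerate} if no nonzero Jacobi field vanishes on its boundary. We need the following case of White's theorem \cite{W1,W2}; see also \cite[Theorem 3]{FMM}.

\medskip
\noindent\textbf{Bridge principle.} \textit{Let $M\subset\R^3$ be a smooth compact embedded nondegenerate minimal surface with $\partial M\subset\partial B_R$, where neither $M$ nor $\partial M$ need be connected. Let $\omega\subset\partial B_R$ be a smooth arc which meets $\partial M$ exactly at its endpoints, and orthogonally. Let $P_i\subset\partial B_R$ be strips along $\omega$ of widths $w_i\to0$, with their corners rounded in a fixed way at scale $w_i$, so that they shrink nicely to $\omega$ in White's sense. Then, for large $i$, the boundary of $M\cup P_i$ spans an embedded nondegenerate minimal surface $M_i$ homeomorphic to $M\cup P_i$, and $M_i\to M$ smoothly away from $\omega$.}
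\medskip

Since nondegeneracy is preserved, finitely many disjoint bridges can be attached one after another.

\begin{proposition}\label{stack}
Let $m\ge3$ be odd, let $\nu\ge1$ be an integer, and let $\eps>0$. There is an embedded minimal surface of genus $(m-1)(\nu-1)/2$ which consists of $m$ disjoint graphs over $D_{R/2}$, and whose boundary is a simple closed curve in $\partial B_R$ that is $(\eps,\pi R/\nu)$-close to $\Gamma$. There is also an embedded minimal surface of genus $\nu$, with a boundary of the same kind, which has a vertical tangent plane in $B_\eps$.
\end{proposition}

\begin{proof}
For small $\eta>0$, take the horizontal disks in $\overline B_R$ at heights $(3-2i)\eta$, for $i=1,\dots,m$. Their union is nondegenerate. Number the meridians at the angles $\pi j/\nu$ by $j\in\Z/2\nu\Z$. Whenever $i+j$ is odd, join the $i$-th circle to the $(i+1)$-st by a thin bridge along the $j$-th meridian. This uses $(m-1)\nu$ bridges, so the resulting surface has $\chi=m-(m-1)\nu$.

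We follow its boundary. It runs along the first circle from meridian $0$ to meridian $2$. It then descends through the circles $2,\dots,m-1$, going back and forth between meridians $2$ and $1$. Next it runs along the last circle from meridian $1$ to meridian $3$. It climbs through the circles $m-1,\dots,2$, going back and forth between meridians $3$ and $2$, and arrives on the first circle just past meridian $2$. After $\nu$ repetitions, the whole boundary has been traversed.

So the boundary is connected, and it is $(\eps,\pi R/\nu)$-close to $\Gamma$ once $\eta$ and the widths of the bridges are small. The surface is properly embedded in the ball, hence orientable, and its genus is $(1-\chi)/2=(m-1)(\nu-1)/2$.

For the second surface, take $m=3$ and replace the first two disks by the catenoid
$$\frac\eta T(\cosh t\cos\phi,\ \cosh t\sin\phi,\ t),\qquad|t|\le T,$$
where $T$ is the larger solution of $\eta\cosh T=T\sqrt{R^2-\eta^2}$. As $\eta\to0$, we have $T\to\infty$ and the neck shrinks to the origin.

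The Jacobi equation is $v_{tt}+v_{\phi\phi}+2v/\cosh^2t=0$. For each nonzero Fourier mode, $1/\cosh t$ is a positive supersolution, so no nonzero solution vanishes at $\pm T$. The zero mode is spanned by $\tanh t$ and $1-t\tanh t$, and has no such solution when $T\tanh T\ne1$. So the catenoid is nondegenerate. Attaching the same $2\nu$ bridges gives $\chi=1-2\nu$. The vertical component of the normal changes sign across the neck, and it still does so after thin bridges are attached.
\end{proof}

With $L=2\pi R$ and $b=\pi R/\nu$, the first family satisfies
$$(m-1)L=2b(m-1+2n).$$
This is the sharpness of \eqref{sheetbound} claimed in the introduction.

\begin{proof}[Proof of Theorem~\ref{sharp}]
For 1), use the first surface of Proposition~\ref{stack}, with $m=3$ and $\nu=n+1$. For 2), use the second, with $\nu=n$. In both cases $\pi R/\nu<b_*$. So for small $\eps$ the boundary is $C,h$-almost graphical by Lemma~\ref{compare}, and the surface has the required property.

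For 3), scale so that $Ch=1$; then $h\ge1$. Fix a smooth embedded curve $\zeta$ in the $x_2x_3$-plane which agrees with the $x_2$-axis outside the disk of radius $1/20$ and crosses the $x_3$-axis exactly three times, transversally. Form $\sigma$ from $\Gamma$ by replacing the part near $(R,0,0)$ with the curve in $\partial B_R$ that projects to $\zeta$. Then $\sigma$ is $(1/8,0)$-close to $\Gamma$, so it is $C,h$-almost graphical by Lemma~\ref{compare}. Like every smooth simple closed curve in $\partial B_R$, it bounds an embedded minimal disk $\Sigma$ \cite{MY}. This disk lies in $\{|x_3|<1\}$. Let
$$\rho=\frac{R^2-|x|^2}{2R},$$
so that $\rho\ge0$ and $\Delta\rho<0$ on $\Sigma$.

\bigskip
\noindent\textbf{Claim:} Let $z\notin\zeta$ be a point of the $x_2x_3$-plane with $|z|<1$. There is an $\eta>0$ such that, for all large $R$, we have $\rho\ge\eta$ at every point of $\Sigma$ with $x_1\ge0$ and $(x_2,x_3)=z$.

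\bigskip
\noindent\textit{Proof of Claim.} Choose a smooth bounded connected domain $G\ni z$ whose closure misses $\zeta$, and one of whose boundary curves lies in $\{|x_3|>1\}$. Solve $\varphi_{22}+\varphi_{33}=1$ in $G$, with $\varphi$ equal to a constant on that curve and to zero on the rest of $\partial G$. If the constant is large, then $\varphi(z)\ge1$. Neither $G$ nor $\varphi$ depends on $R$.

Suppose that $\rho-\eta\varphi$ has a negative minimum on $\Sigma\cap\{x_1\ge0,\ (x_2,x_3)\in\overline G\}$. At the minimum point $\rho<\eta\max\varphi$, so this point is within a bounded distance of $(R,0,0)$. It lies neither on $\sigma$ nor over $\partial G$, so it is an interior local minimum. The Euclidean gradient of $\rho-\eta\varphi$ there is $(-1,0,0)+O(\eta+1/R)$, and it is normal to $\Sigma$. For small $\eta$ and large $R$, the tangent plane is therefore so close to the $x_2x_3$-plane that $\Delta\varphi\ge1/2$. Then $\Delta(\rho-\eta\varphi)<0$, which is impossible at a minimum. This proves the Claim.

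\bigskip
Choose four points $z_1,\dots,z_4$ in order along the $x_3$-axis, with $|z_i|<1$, lying alternately on the two sides of $\zeta$. Take an $\eta$ which works for all four, and let $p_i=(R-\eta/2,z_i)$. For large $R$, these points lie in $B_{R-\eta/3}$ and satisfy $\rho(p_i)<\eta$. By the Claim, the segment from $p_i$ to $\partial B_R$ in the positive $x_1$-direction misses $\Sigma$. So the $p_i$ lie alternately in the two components of $B_R\setminus\Sigma$, and the vertical segment from $p_1$ to $p_4$ meets $\Sigma$ at least three times. This proves 3) with $\kappa=\eta/3$.
\end{proof}

\end{document}
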